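# Continuous tilings by boxes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider tilings of $\mathbb Z^d$ that depend continuously and equivariantly on an aperiodic $0$-$1$ configuration, as in the work of Gao, Jackson, Krohne and Seward. For every $d\ge2$ and every finite set of boxes, we show that such a tiling exists if and only if the volumes of the boxes have greatest common divisor $1$ and no coordinate plane carries the obstruction found by Chandgotia and Thorat. It follows that the tiling problem of Gao, Jackson, Krohne and Seward is decidable in every dimension, which was known only for $d\le 2$. The main step turns signed tilings into genuine ones by killing defects one type at a time.

**Contents.** 1 Introduction · 2 Preliminaries · 3 Killing defects · 4 Constructing continuous tilings for given boxes

## 1 Introduction

Every box tiles $\mathbb Z^d$ periodically, so the mere existence of a tiling says nothing about a set of boxes. This changes when the tiling has to be produced without choosing an origin. Let $F(2^{\mathbb Z^d})$ be the space of configurations in $\{0,1\}^{\mathbb Z^d}$ with no non-zero period. A *continuous tiling* is a continuous, translation-equivariant map from this space to the space of tilings. A local problem on the grid is solvable in this sense exactly when a distributed algorithm solves it in $O(\log^*n)$ rounds (see [Ber23, GR23]). For general local problems, solvability is undecidable already in the plane [GJKS25].

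Gao, Jackson, Krohne and Seward asked whether it is decidable for tilings by boxes [GJKS25, Question 3.1.8]. By the marker constructions of [GJ15], a continuous tiling exists whenever the given boxes tile all sufficiently large boxes. Grebík, Kučerák and Thorat characterized this sufficient condition in every dimension in the appendix to [CT26]. In that paper, Chandgotia and Thorat used the height functions of Conway and Lagarias [CL90] to answer the question for $d=2$. To our knowledge it has remained open for every $d\ge3$. For Borel tilings, which are much easier to obtain, see [CU22].

Our method has an analogue in discrete homotopy theory. Building on [CK26], Wille constructs Eilenberg-MacLane graphs by killing homotopy groups one degree after another [Wil26, Section 4.3]. Each class is killed by a cone with a long collar. The collar protects the degrees already treated, and whatever the cone creates in the other degrees is removed later. The lengths are adapted to the stage, so that discrete gluing behaves like continuous gluing. Our argument for tilings resembles this scheme. The degree is replaced by the set of directions in which a box has the wrong length, cones are replaced by tubes, and Lemma 3.5 on collars takes the role of the discrete Blakers-Massey theorem. We prove all of these counterparts directly.

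Our main result, Theorem 4.6, answers the question in all dimensions. Let $d\geq 2$, let $\mathcal R$ be a finite non-empty set of boxes, and write $r_1,\dots,r_d$ for the side lengths of $R\in\mathcal R$. We show that there is a continuous tiling by translates of these boxes if and only if both of the following hold.

* **(P)** For all $i\ne j$ and all primes $p,q$, possibly equal, some $R\in\mathcal R$ has $p\nmid r_i$ and $q\nmid r_j$.
* **(V)** The volumes of the boxes in $\mathcal R$ have greatest common divisor $1$.

For $d\ge3$ these conditions do not imply that $\mathcal R$ tiles all large boxes. For instance, the bars $2\times1\times1$, $1\times2\times1$ and $1\times1\times3$ admit a continuous tiling, although they tile no cube whose side is prime to $6$.

Section 2 collects known material and deduces that (P) and (V) are necessary. Section 3 develops the killing procedure for boxes with a dense set of possible coordinates. Section 4 carries it back to the lattice and proves the main result.

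## 2 Preliminaries

The material in this section is known or follows quickly from known results. We prove everything except Theorem 2.3.

Notational conventions: Throughout, $d\ge 2$, distances are taken in the maximum norm, and $Q(z,r)$ is the closed cube of radius $r$ around $z$. An *interval* is a set $[a,b)$ with $a<b$. A *box* is a product $B=B_1\times\dots\times B_d$ of intervals, its *sides*. The endpoints of $B_k$ are its *$k$-coordinates*, and $B$ is *integral* if all its coordinates are integers. For $I\subseteq\{1,\dots,d\}$ we put $B_I=\prod_{k\in I}B_k$, and we reorder factors freely. We write $B\Subset W$ if the closure of $B$ lies in the interior of $W$.

A *tiling* is a locally finite partition into boxes. The members of $\mathcal R$ are integral, and an *$\mathcal R$-tiling* uses only their integer translates. We fix a common multiple $N\ge2$ of all side lengths occurring in $\mathcal R$.

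### 2.1 Continuous structures

**Definition 2.1.** Suppose that every $x\in F(2^{\mathbb Z^d})$ is assigned a structure on $\mathbb Z^d$, such as a subset or a family of integral boxes. The structure is *continuous* if the assignment commutes with translations and the part meeting any bounded set is a locally constant function of $x$.

A translation-invariant rule of finite range turns continuous structures into continuous structures. The next lemma is a form of the marker lemma of [GJ15].

**Lemma 2.2.** *For every $\rho$ there is a continuous numbering of the points of $\mathbb Z^d$, with finitely many values, in which distinct points at distance at most $\rho$ get different numbers.*

*Proof.* Every point of $F(2^{\mathbb Z^d})$ has a clopen neighbourhood disjoint from its translates by all $u$ with $0<|u|\le\rho$. Hence the space has a partition into clopen sets $V_1,V_2,\dots$ with this property. For $x\in V_n$, let $f(x)$ be the least natural number different from all $f(u\cdot x)$ with $|u|\le\rho$ and $u\cdot x\in V_1\cup\dots\cup V_{n-1}$. Then $f$ is bounded, and by induction it is locally constant on each $V_n$. Give $v$ the value of $f$ at the translate of $x$ that brings $v$ to the origin. ∎

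It follows that *greedy choices can be made continuously*. Suppose each point has to make a choice that is constrained only by earlier choices within distance $\rho$, and that an admissible choice always exists. Then we let the points act in the order of their numbers, each following the same fixed rule.

### 2.2 Two obstructions

The following is part of Theorem 1.3 in [CT26].

**Theorem 2.3.** *Let $d=2$. There is no continuous $\mathcal R$-tiling if and only if there are $m,n>1$ such that every member of $\mathcal R$ is tiled by $m\times1$ and $1\times n$ rectangles.*

The obstruction from periodic tilings used below goes back to [GJKS25].

**Proposition 2.4.** *If there is a continuous $\mathcal R$-tiling, then (P) and (V) hold.*

*Proof.* Fix $i\ne j$. Place $x\in F(2^{\mathbb Z^2})$ on the $(i,j)$-plane of $\mathbb Z^d$ and extend it by zeros. Since $x\ne0$, a period of the extension preserves this plane and is a period of $x$. So the extension lies in $F(2^{\mathbb Z^d})$. Intersecting its tiling with the plane gives a continuous planar tiling by the rectangles $r_i\times r_j$. If (P) failed for $i,j,p,q$, each of these would be tiled by $p\times1$ or by $1\times q$ rectangles, contradicting Theorem 2.3.

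For (V), let $p$ be a prime. For $a$ in the $p$-adic lattice $\mathbb Z_p^d$, let $\nu(a)$ be the largest $k\le\infty$ with $a\in p^k\mathbb Z_p^d$. Let $K$ be the set of $x\in\{0,1\}^{\mathbb Z^d}$ for which there is an $a$ with
$$x(v)\equiv\nu(a+v)\pmod 2\qquad\text{whenever }a+v\ne0 .$$
This set is invariant. It is compact because $\nu$ is locally constant away from $0$. Given $u\in\mathbb Z^d\setminus\{0\}$, choose $v$ with $\nu(a+v)=\nu(u)+1$. Then $\nu(a+v+u)=\nu(u)$, so $u$ is not a period of $x$. Thus $K\subseteq F(2^{\mathbb Z^d})$. By compactness there is a $\rho$ such that, for $x\in K$, the tile containing $v$ is determined by the restriction of $x$ to $Q(v,\rho)$.

Take $p^k>2(\rho+N)$ and put $y(v)=\min(\nu(v),k)\bmod 2$. A cube with $p^k$ lattice points per side contains exactly one $v_0\in p^k\mathbb Z^d$. On this cube $y$ agrees with an element of $K$ for which $a=-v_0$. The local rule can therefore be applied to $y$, and it yields a $p^k\mathbb Z^d$-periodic $\mathcal R$-tiling. So $p^{kd}$ is a sum of volumes. Taking $p=2$ and $p=3$ gives (V). ∎

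### 2.3 Tiling a single box

The next lemma is a special case of the classical theory of brick packing [KS71, Bar82]. Our construction uses (P) only through this lemma.

**Lemma 2.5.** *Assume (P). Let $B$ be an integral box with all side lengths at least $N^2$, of which at most two are not divisible by $N$. Then $B$ has an $\mathcal R$-tiling.*

*Proof.* Choose $i\ne j$ such that all other side lengths are divisible by $N$. For a prime $p\mid N$, let $n_p$ be the largest divisor of $N$ prime to $p$. The $n_p$ have greatest common divisor $1$. So every integer is congruent modulo $N$ to a sum $\sum_p m_p$ with $0\le m_p<N$ and $n_p\mid m_p$. Such a sum is less than $N^2$. Hence every integer $\ge N^2$ is a sum of non-negative multiples of the $n_p$.

Cut $B_i$ and $B_j$ accordingly. For each resulting box there are primes $p,q$ such that $n_p$ divides its $i$-th side length and $n_q$ divides its $j$-th. Choose $R$ as in (P). Then $r_i\mid n_p$, $r_j\mid n_q$ and $r_k\mid N$ for all $k$, so translates of $R$ tile that box. ∎

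## 3 Killing defects

In this section we leave the lattice and allow cuts at a dense set of places, remembering only lengths modulo $N$. In view of Lemma 2.5, a box is harmless if at most two of its side lengths are non-zero modulo $N$. We show that the other boxes can be removed from a tiling whenever they cancel algebraically.

### 3.1 Coloured boxes and charges

Let $\mathbb A=\mathbb Z[\frac1{N+1}]$ and let $c\colon\mathbb A\to\mathbb Z/N$ be the unique ring homomorphism. We call $c(a)$ the *colour* of $a$. Every colour class is dense in $\mathbb R$. From now on all boxes have their coordinates in $\mathbb A$.

**Definition 3.1.** The *residue* of an interval is $\operatorname{res}[a,b)=c(b)-c(a)$. The interval is *neutral* if its residue is $0$. Two intervals are *alike* if their left endpoints have the same colour and so do their right endpoints. They are *opposite* if the left endpoint of each has the colour of the right endpoint of the other.

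* The *type* $t(B)$ of a box is the set of $k$ for which $B_k$ is not neutral. The box is *neutral* if $t(B)=\emptyset$, and *light* if $|t(B)|\le2$.
* $B$ is *good* if there is an $R\in\mathcal R$ with $\operatorname{res}B_k\in r_k\mathbb Z/N\mathbb Z$ for all $k$.
* We write $D\preceq B$ if $\operatorname{res}D_k\in\{0,\pm\operatorname{res}B_k\}$ for all $k$.
* A box $D\subseteq B$ is a *core* of $B$ if $D_k=B_k$ for $k\notin t(B)$, and $D_k$ and $B_k$ are alike for $k\in t(B)$.

The relation $\preceq$ is transitive. If $D\preceq B$, then $t(D)\subseteq t(B)$, and $D$ is good whenever $B$ is. A good integral box has an $\mathcal R$-tiling.

**Lemma 3.2.** *Let $D\subseteq B$ be boxes.*

1. *The set $B\setminus D$ is the disjoint union over $k$ of the sets*
$$D_1\times\dots\times D_{k-1}\times(B_k\setminus D_k)\times B_{k+1}\times\dots\times B_d .$$
*The $k$-th set consists of at most two boxes, with types contained in $t(B)\cup t(D)\cup\{k\}$.*
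2. *If, for all $k$, both endpoints of $D_k$ have colours occurring at the endpoints of $B_k$, then these boxes are $\preceq B$.*
3. *If $D$ is a core of $B$, then moreover their types are proper subsets of $t(B)$.*

*Proof.* For (1), sort the points of $B\setminus D$ by the first coordinate in which they leave $D$. In (2), every $k$-coordinate that occurs has the colour of an endpoint of $B_k$. In (3), the set $B_k\setminus D_k$ is empty for $k\notin t(B)$ and consists of neutral intervals for $k\in t(B)$. ∎

Let $S$ be the group of functions $\mathbb R\to\mathbb Z$ generated by the indicator functions of intervals. Passing to a common grid shows that $S^{\otimes d}$ is the group generated by the indicator functions $1_B$ of boxes. Let $\Lambda\subseteq S^{\otimes d}$ be the subgroup generated by the light boxes.

Adding up the jumps of a function colour by colour gives a homomorphism
$$\partial\colon S\to\mathbb Z^{\mathbb Z/N},\qquad \partial1_{[a,b)}=e_{c(b)}-e_{c(a)} .$$
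Let $\partial_I$ apply $\partial$ to the tensor factors indexed by $I$ and the identity to the others. These maps are versions of the invariants in [dB69, Bar82]. We have $\partial_I1_B=0$ unless $I\subseteq t(B)$. In particular,
$$\partial_I\Lambda=0\qquad\text{for }|I|\ge3. \tag{1}$$

**Definition 3.3.** A *labelled tiling* is a tiling of $\mathbb R^d$ in which some tiles carry a label, every label occurs finitely often, and all unlabelled tiles are light. The *charge* of a label $\alpha$ is the class in $S^{\otimes d}/\Lambda$ of the sum of $1_B$ over all tiles $B$ labelled $\alpha$.

**Definition 3.4.** Let $\mathcal T,\mathcal T'$ be labelled tilings. A labelled tile $B'$ of $\mathcal T'$ is *inherited* if $B'\subseteq B$ and $B'\preceq B$ for a tile $B$ of $\mathcal T$ with the same label. Given a box $W$ and a set $\Sigma$ of labels, we call $\mathcal T'$ a *$(W,\Sigma)$-modification* of $\mathcal T$ if the following hold.

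* Tiles of $\mathcal T$ disjoint from $W$ are unchanged, and every tile of $\mathcal T'$ lies in $W$ or in a tile of $\mathcal T$.
* Every labelled tile $B'$ of $\mathcal T'$ is inherited, or has its label in $\Sigma$ and satisfies $B'\Subset W$.
* Labels outside $\Sigma$ keep their charges.

A $(W,\Sigma)$-modification followed by a $(W,\Sigma')$-modification is a $(W,\Sigma\cup\Sigma')$-modification.

### 3.2 Collars

The next lemma says that thin straight tubes can be cleared through any labelled tiling, at the cost of light boxes only.

**Lemma 3.5 (collars).** *For every labelled tiling $\mathcal T$ and every box $W$ there is a $\delta>0$ with the following property. Let $i\ne j$ and let $D^1,\dots,D^r\Subset W$ be boxes such that*

* *the sides $D^s_k$ with $k\ne i$ are shorter than $\delta$, and*
* *the sides $D^1_j,\dots,D^r_j$ have pairwise disjoint closures.*

*Then there are boxes $E^s$, arbitrarily close to $D^s$, with $D^s\subseteq E^s\Subset W$, with $E^s_i=D^s_i$, and with all other sides neutral. Moreover, there is a $(W,\emptyset)$-modification of $\mathcal T$ that has the $E^s$ as unlabelled tiles and changes only tiles meeting them.*

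*Proof.* Let $Y_k$ be the finite set of $k$-coordinates of tiles meeting $W$. Let $\delta$ be the least distance between two distinct points of any one $Y_k$.

For $k\ne i$, a small open interval around the closure of $D^s_k$ contains at most one point of $Y_k$. Choose $E^s_k\supseteq D^s_k$ with both endpoints in this open interval and of the colour of that point. If there is no such point, use any common colour. We take the open intervals so small that $E^s\Subset W$ and that the $E^s_j$ have pairwise disjoint closures. If a tile $B$ meets $E^s$, then $B_k\cap E^s_k$ is neutral for $k\ne i$. Thus
$$t(B\cap E^s)\subseteq\{i\}.$$

Let $B$ be a tile meeting some of the $E^s$. Cut it in direction $j$ in the gaps between the corresponding $E^s_j$, at points coloured like the left endpoint of $B_j$. The pieces are $\preceq B$, and no $B\cap E^s$ is cut. We may therefore assume that $B$ meets just one $E^s$. Put $H=B\cap E^s$.

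We choose a box $G$ with $H\subseteq G\subseteq B$. Let $G_i=B_i$. For $k\ne i$, let $G_k=H_k$ if $H_k$ shares an endpoint with $B_k$. Otherwise let $G_k$ be an interval between $H_k$ and $B_k$ with both endpoints coloured like the left endpoint of $B_k$. Then $t(G)\subseteq\{i\}$.

By Lemma 3.2(2), the set $B\setminus G$ is tiled by boxes $\preceq B$. They receive the label of $B$ if it has one, and are light otherwise. By Lemma 3.2(1), the collar $G\setminus H$ is tiled by boxes with types of the form $\subseteq\{i,k\}$. These are light and stay unlabelled. After treating all $B$, we add the $E^s$ as tiles. Each label has lost only light boxes $G$, so no charge has changed. ∎

### 3.3 Transferring charge

**Proposition 3.6.** *Let $\mathcal T$ be a labelled tiling, $\alpha\ne\beta$ labels, $D\Subset W$ boxes and $\sigma\in\{1,-1\}$. There is a $(W,\{\alpha,\beta\})$-modification which adds $\sigma1_D$ to the charge of $\alpha$ and subtracts it from the charge of $\beta$, and in which every tile labelled $\alpha$ is inherited or $\preceq D$.*

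We say that this modification *transfers $\sigma 1_D$ from $\beta$ to $\alpha$*.

*Proof.* We use induction on the size of $I=t(D)$. If $D$ is light, nothing has to be done. Otherwise fix distinct $i,j\in I$ and take $\delta$ from Lemma 3.5.

Let $\sigma=1$. Cut $D_{I^c}$ into neutral boxes $A^1,\dots,A^r$ with sides shorter than $\delta$. (If $I^c$ is empty, then $r=1$ and this factor is omitted.) Choose a core $D^s$ of each $D_I\times A^s$, such that all sides are shorter than $\delta$ and the $D^s_j$ have disjoint closures. Apply Lemma 3.5. Give $D^s$ the label $\alpha$, cut $E^s\setminus D^s$ into boxes, and give these the label $\beta$. Since $E^s$ is light, this transfers $\sum_s1_{D^s}$. By Lemma 3.2(3), the rest of $D$ is tiled by boxes $\preceq D$ of smaller type. We transfer them by induction.

Let $\sigma=-1$ and write $D_j=[a,b)$. Choose $a<a'<b'<b$ with $c(a')=c(b)$ and $c(b')=c(a)$. Then
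$$-1_{[a,b)}=1_{[a',b')}-1_{[a,b')}-1_{[a',b)} ,$$
and the last two intervals are neutral. Hence $-1_D=1_{D'}-1_{D''}-1_{D'''}$ for three boxes that lie in $D$ and are $\preceq D$. The case $\sigma=1$ applies to $D'$. The other two have smaller type and are covered by induction. ∎

### 3.4 Killing a label

**Definition 3.7.** Two boxes $B,B'$ of type $I$ form a *mirror pair* if $B_{I^c}=B'_{I^c}$, their sides are opposite in exactly one direction of $I$, and their sides are alike in the other directions of $I$. The *offset* of the pair is the number of $k$ with $B_k\ne B'_k$. It is at least $1$.

**Theorem 3.8 (killing a label).** *Let $\mathcal T$ be a labelled tiling and $W$ a box. Suppose that the label $\alpha$ has charge $0$ and that all tiles labelled $\alpha$ are $\Subset W$. Then there is a $(W,\{\alpha\})$-modification of $\mathcal T$ in which $\alpha$ does not occur.*

*Proof.* Let $\mathcal K$ be a family of subsets of $\{1,\dots,d\}$ that is closed under taking subsets and contains all sets of size at most $2$ and the types of all tiles labelled $\alpha$. We use induction on $|\mathcal K|$. If $\mathcal K$ has no member of size $3$, these tiles are light and we erase their label.

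Otherwise let $I$ be a maximal member of $\mathcal K$ with $|I|\ge3$. Call a tile of type $I$ with label $\alpha$ a *defect*. It suffices to remove all defects while keeping the types of the tiles labelled $\alpha$ in $\mathcal K$. Every operation below is a $(W,\{\alpha\})$-modification that preserves both hypotheses on $\alpha$. When a tile is cut, its pieces keep its label.

*Step 1: pairing the defects.* For $k\in I$, cut the defects at points of colour $0$ where necessary, so that each of their $k$-th sides has exactly one endpoint of colour $0$.

For $k\notin I$, each $k$-th side of a defect is neutral, so its endpoints have a common colour. Cut the defect at all $k$-coordinates of defects that have this colour. Afterwards, two $k$-th sides of the same colour are equal or disjoint. Sides of different colours have no common endpoint. Comparing jumps shows that the indicator functions of the distinct $k$-th sides are linearly independent.

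For a defect $B$ and $k\in I$, let $c_k$ be the non-zero endpoint colour of $B_k$. Then
$$\partial_I1_B=\pm\bigotimes_{k\in I}(e_{c_k}-e_0)\otimes\bigotimes_{k\notin I}1_{B_k}.$$
The sign is negative exactly when an odd number of the sides $B_k$ with $k\in I$ have their right endpoint coloured $0$. The distinct tensors that follow the sign are linearly independent.

By (1) and the maximality of $I$, the sum of $\partial_I1_B$ over all defects is $0$. So the defects can be matched in pairs with the same tensor and opposite signs. Partners have equal sides outside $I$. Their sides are opposite in an odd number of directions of $I$ and alike in the others.

Suppose that partners $B,B'$ are opposite in at least three directions, and let $k,l$ be two of them. Cut $B$ in direction $k$ into three boxes whose $k$-th sides are alike, opposite and alike to $B_k$. Cut the middle one in the same way in direction $l$. Of the five new defects, two are alike to $B$ in all directions, two are opposite to $B$ only in direction $k$, and one is opposite to $B$ in directions $k$ and $l$. The first four form two mirror pairs. We match the last with $B'$, which lowers the number of opposite directions by two. Repeating this, we arrange that all pairs are mirror pairs.

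*Step 2: separating the pairs.* Cut every defect into a small core and boxes of smaller type, using Lemma 3.2(3). Where two partners have equal sides, shrink these sides in the same way. We can thus achieve the following without changing any offset:

> For $k\in I$, the $k$-th sides of two distinct defects have disjoint closures, unless the defects are partners and these sides are equal.

*Step 3: attaching tubes.* Let $B,B'$ be a pair of largest offset $h$, and let $m$ be the direction in which they are opposite. If $h\ge2$, choose $i\ne m$ with $B_i\ne B'_i$. If $h=1$, let $i=m$. Fix some $j\in I\setminus\{i\}$. After exchanging $B$ and $B'$ if necessary, $B_i=[a,b)$ and $B'_i=[a',b')$ with $b<a'$. Put
$$J=[b,b')\ \text{ if }h\ge2,\qquad J=[b,a')\ \text{ if }h=1.$$
In both cases $J$ is neutral.

Take $\delta$ from Lemma 3.5 for the current tiling. Without cutting any tile yet, partition $B_{I^c}$ into neutral boxes $A^1,\dots,A^r$ with sides shorter than $\delta$. For each $s$ choose $C^s\subseteq B_{I\setminus\{i\}}$ whose sides are shorter than $\delta$ and alike to those of $B$, such that the $C^s_j$ have disjoint closures. The tubes
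$$D^s=J\times C^s\times A^s$$
are $\Subset W$, because $W$ is a box and $B,B'\Subset W$. Lemma 3.5 provides neutral tiles
$$E^s=J\times\hat C^s\times\hat A^s\supseteq D^s.$$

If the $E^s$ are close enough to the $D^s$, they meet no defect. They miss $B$ in direction $i$. They miss $B'$ in direction $m$, by Step 2 if $h\ge2$ and by the choice of $J$ if $h=1$. They miss all other defects in direction $j$. So the defects are unchanged. No new defect has appeared either, since no other tile labelled $\alpha$ has a type containing $I$.

Give $E^s$ the label $\alpha$, which does not change the charge. Cut it into
$$D^s,\qquad J\times(\hat C^s\setminus C^s)\times A^s,\qquad J\times\hat C^s\times(\hat A^s\setminus A^s).$$
By Lemma 3.2(1), the second set is tiled by boxes with types contained in $I\setminus\{i\}$. The third is tiled by boxes with at most one non-neutral side.

Only now do we cut $B$ and $B'$. For $k\in I\setminus\{i\}$, let $\tilde C^s_k=C^s_k$ if $B_k=B'_k$, and let $\tilde C^s_k=B'_k$ otherwise. The boxes
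$$P^s=B_i\times C^s\times A^s\qquad\text{and}\qquad \tilde P^s=B'_i\times \tilde C^s\times A^s$$
are cores of $B_I\times A^s$ and $B'_I\times A^s$. By Lemma 3.2(3), we can cut $B$ and $B'$ into these cores and boxes of smaller type.

If $h=1$, then $P^s\cup D^s\cup \tilde P^s$ is the box $[a,b')\times C^s\times A^s$. Its type is $I\setminus\{i\}$, because $c(a)=c(b')$. We make it a single tile, and the pair has disappeared.

If $h\ge2$, we replace $P^s$ and $D^s$ by
$$[a,a')\times C^s\times A^s\qquad\text{and}\qquad B'_i\times C^s\times A^s .$$
The first has type $I\setminus\{i\}$, because $c(a)=c(a')$. The second forms a mirror pair with $\tilde P^s$ of offset less than $h$.

In either case, a pair of largest offset has been replaced by finitely many pairs of smaller offset. Repeating Steps 2 and 3 therefore removes all defects after finitely many iterations. ∎

## 4 Constructing continuous tilings for given boxes

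We now assume (P) and (V). We first build a signed tiling by good boxes and then correct it using Section 3. Passing from a signed solution to a genuine one is a familiar strategy in brick packing [Bar82] and in design theory [Kee14].

The construction depends on a large integer $L$, which is fixed at the very end. The words *constant* and *bounded* always mean independent of $L$ and of the point of $F(2^{\mathbb Z^d})$.

### 4.1 A signed tiling

**Definition 4.1.** A family of boxes is *$(\rho,\varepsilon)$-sparse* if, for any two members at distance at most $\rho L$ (possibly the same member) and every $k$, any two of their $k$-coordinates are equal or differ by at least $\varepsilon L$.

The first three steps below follow the orthogonal marker construction of [GJ15]. Put $n=120^d$ and $\rho_0=240n$.

**Construction 4.2.** All choices are made continuously by means of Lemma 2.2.

1. Choose a maximal set of points of $\mathbb Z^d$ with mutual distances greater than $L$, and call them *markers*. A cube of radius $60L$ contains at most $n$ markers. So we can divide the markers greedily into $n$ ordered classes, within each of which the distances exceed $60L$.

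2. Around every marker $z$ choose integral boxes $C_z\Subset W_z\Subset W'_z$ whose facets have distances from $z$ in $(L,2L]$, $(3L,4L]$ and $(9L,10L]$, respectively. We require the family of all these boxes to be $(\rho_0+50,\varepsilon_0)$-sparse. Each coordinate has $L$ possible values and must keep away from boundedly many others. A greedy choice therefore succeeds for a small constant $\varepsilon_0\in(0,1)$.

3. The $C_z$ cover $\mathbb R^d$. Let $\Omega_z$ be $C_z$ minus all $C_y$ with $y$ in an earlier class. The $\Omega_z$ partition $\mathbb R^d$. Cut $\Omega_z$ at all coordinates of the $C_y$ that meet $C_z$, and call the resulting boxes *cells*. Giving the cells in $\Omega_z$ the label $z$ defines a labelled tiling $\mathcal T_0$.

4. By (V) there are integers $m_R$ with $\sum_Rm_R\operatorname{vol}(R)=1$. Choose an integer $\ell\equiv1\pmod N$ with $\varepsilon_0L/(2N)\le\ell\le\varepsilon_0L/N$, and put
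$$\tau_z=\sum_{R\in\mathcal R}m_R\sum_{\substack{u\in\mathbb Z^d\\ 0\le u_k<r_k}}1_{\Omega_z+\ell u}.$$

**Proposition 4.3.**

1. *We have $\sum_z\tau_z=1$.*
2. *Each $\tau_z$ is a sum of boundedly many terms $\pm1_D$, where $D\subseteq Q(z,3L)$ is a good integral box.*
3. *The family $\mathcal F$ consisting of these boxes $D$, the cells and all $W_z,W'_z$ is $(\rho_0,\varepsilon_0/(2N))$-sparse.*

*Proof.* Since the $\Omega_z$ form a partition, $\sum_z\tau_z=\sum_Rm_R\operatorname{vol}(R)=1$.

Let $[a,b)$ be a side of a cell and let $r\mid N$. Then $b-a\ge\varepsilon_0L\ge N\ell$. So all the points $a+u\ell$ with $0\le u<r$ lie to the left of $b$. For every permutation $\pi$ of $\{0,\dots,r-1\}$ it follows that
$$\sum_{u=0}^{r-1}1_{[a+u\ell,\;b+u\ell)}=\sum_{u=0}^{r-1}1_{[a+u\ell,\;b+\pi(u)\ell)} .$$
Choose $\pi$ with $b+\pi(u)\equiv a+u\pmod r$. As $\ell\equiv1\pmod r$, all intervals on the right have length divisible by $r$. Apply this with $r=r_k$ in each direction $k$, take the tensor product, and sum over $R$ and over the boundedly many cells in $\Omega_z$. This gives (2).

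Every coordinate of a member of $\mathcal F$ has the form $s+u\ell$ with $0\le u<N$, where $s$ is a coordinate of a box from step 2 within distance $5L$ of that member. All members have diameter at most $20L$. For two members at distance at most $\rho_0L$, the corresponding boxes from step 2 are thus at distance at most $(\rho_0+50)L$. Consider two coordinates $s+u\ell$ and $s'+u'\ell$ of these members in the same direction. If $s=s'$, they differ by a multiple of $\ell$. Otherwise they differ by at least $\varepsilon_0L-(N-1)\ell\ge\ell$. This gives (3). ∎

For every marker $z$ we introduce a second label $z^*$, which will be carried by good tiles only. Let $\Sigma_z$ consist of $z^*$ and the markers within distance $5L$ of $z$.

**Lemma 4.4.** *For every marker $z$, every labelled tiling has a $(W_z,\Sigma_z)$-modification which subtracts $\tau_z1_{\Omega_y}$ from the charge of each marker $y$, and in which every tile labelled $z^*$ is inherited or good.*

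*Proof.* We apply Proposition 3.6 for each term $\sigma1_D$ of $\tau_z$. For every cell $B\subseteq\Omega_y$ that meets $D$, with $y\ne z$, transfer $\sigma1_{D\cap B}$ from $y$ to $z$. Such a marker $y$ is within distance $5L$ of $z$. Then transfer $\sigma1_D$ from $z$ to $z^*$.

In total, a marker $y\ne z$ loses $\tau_z1_{\Omega_y}$, while $z$ loses $\tau_z-\sum_{y\ne z}\tau_z1_{\Omega_y}=\tau_z1_{\Omega_z}$. A tile labelled $z^*$ that is not inherited is $\preceq D$ for one of the good boxes $D$, so it is good. ∎

### 4.2 Returning to the lattice

By a *task at $z$* we mean finding a modification as in Lemma 4.4, or finding one as in Theorem 3.8 with $\alpha=z$ and $W=W'_z$. Section 3 solves such tasks with coordinates in $\mathbb A$. Sparseness leaves enough room to solve them with integers.

**Lemma 4.5.** *Let $\rho\ge120$ and $\varepsilon>0$ be constants. There is a constant $\varepsilon'>0$ such that the following holds for large $L$. Let $\mathcal T$ be a continuous labelled tiling by integral boxes with sides at most $20L$, such that $\mathcal T\cup\mathcal F$ is $(\rho,\varepsilon)$-sparse. Fix one class of markers and one of the two kinds of task, and assume that this task is solvable at every marker of the class.*

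*Then these tasks can be solved simultaneously, so that the result $\mathcal T'$ is again a continuous labelled tiling by integral boxes with sides at most $20L$, and $\mathcal T'\cup\mathcal F$ is $(\rho-120,\varepsilon')$-sparse.*

*Proof.* Suppose the $k$-coordinates of finitely many boxes are moved, for each $k$, by a map that preserves strict order and colours. This preserves inclusions, disjointness, the relations $\Subset$ and $\preceq$, types, goodness, and linear relations between indicator functions. It also preserves congruences modulo $\Lambda$. Indeed, a congruence is witnessed by finitely many light boxes, and the maps extend to their coordinates because all colours are dense. So being a solution of a task depends only on the order and the colours of the coordinates involved.

Let $z$ be a marker of the given class, and translate it to the origin. The members of $\mathcal T\cup\mathcal F$ that meet $W'_z$ lie in $Q(z,30L)$. In particular, tasks at different markers of the class change disjoint sets of tiles. Call the coordinates of these members *old*. The members have mutual distances at most $20L$, so distinct old $k$-coordinates differ by at least $\varepsilon L$. Hence there are at most $60/\varepsilon+1$ of them.

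The *pattern* at $z$ records the order and the colours of the old coordinates. In terms of these, it also records the tiles meeting $W'_z$, the boxes $W_z$ and $W'_z$, the terms of $\tau_z$, and the cells meeting those terms. Labels are recorded up to renaming, with $z$, $z^*$ and membership in $\Sigma_z$ marked. The patterns range over a finite set independent of $L$. For each pattern whose task is solvable, fix one solution. Let the constant $M\geq 1$ bound the number of new coordinates in these solutions.

Each new coordinate lies in a gap between two consecutive old ones. Divide every gap into $M$ equal parts. Place the $s$-th new coordinate of a gap at an integer of the correct colour in its $s$-th part. We require this integer to be at least $\varepsilon'L$ away from the following coordinates in the same direction:

* those of all members of $\mathcal T\cup\mathcal F$ within distance $\rho L$ of $z$;
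* the new ones already placed for markers within distance $\rho L$ of $z$.

By sparseness there are boundedly many such coordinates, while each part has length at least $\varepsilon L/M$. So an admissible integer exists if $\varepsilon'\le\varepsilon$ is a small constant and $L$ is large. We make these choices greedily and continuously. By the first paragraph, the result solves all the tasks. Each new tile lies in a tile of $\mathcal T$ or in some $W'_z$, so its sides are at most $20L$.

It remains to check sparseness. A coordinate of a member $B$ of $\mathcal T'\cup\mathcal F$ comes from a member of $\mathcal T\cup\mathcal F$, or was placed for a marker. In both cases this source lies together with $B$ in a cube of side $60L$. If two members are at distance at most $(\rho-120)L$, their sources are therefore at distance at most $\rho L$. Their coordinates are then equal or at least $\varepsilon'L$ apart, by the sparseness of $\mathcal T\cup\mathcal F$ or by the placement rule. ∎

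### 4.3 Construction of the tiling

**Theorem 4.6.** *Let $d\ge2$ and let $\mathcal R$ be a finite non-empty set of integral boxes in $\mathbb R^d$. There is a continuous $\mathcal R$-tiling if and only if (P) and (V) hold.*

*Proof.* Necessity is Proposition 2.4. Assume (P) and (V), and start from the tiling $\mathcal T_0$ of Construction 4.2. In it, the marker $y$ has charge $1_{\Omega_y}$. We apply Lemma 4.5 a total of $2n$ times. This is possible by Proposition 4.3(3), since $\rho_0=120\cdot2n$.

In the first $n$ rounds we go through the classes of markers and carry out Lemma 4.4 at every marker. Afterwards the charge of $y$ is
$$1_{\Omega_y}-\sum_z\tau_z1_{\Omega_y}=0 .$$
Every tile labelled $y$ lies in $\Omega_y$ or in some $W_z$ with $|z-y|\le5L$. It thus lies in $Q(y,9L)$ and is $\Subset W'_y$. All tiles with a label $z^*$ are good.

In the next $n$ rounds we go through the classes again, and remove each label $y$ by Theorem 3.8 with $W=W'_y$. While one label is removed, the others keep their charges and their tiles are inherited. So the hypotheses of Theorem 3.8 persist for the markers not yet treated, and the tiles with labels $z^*$ remain good.

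We obtain a continuous tiling by integral boxes, each of which is good or light. It is $(0,\varepsilon)$-sparse for a constant $\varepsilon>0$, so all sides have length at least $\varepsilon L$. Now fix $L$ so large that all the steps above work and $\varepsilon L\ge N^2$. Good tiles have $\mathcal R$-tilings, and so do light tiles by Lemma 2.5. Filling each tile by a rule that depends only on its side lengths gives a continuous $\mathcal R$-tiling. ∎

**Corollary 4.7 (the tiling problem).** *There is an algorithm which, given $d\ge2$ and $\mathcal R$, decides whether a continuous $\mathcal R$-tiling exists.*

*Proof.* Condition (V) is a computation of a greatest common divisor. In (P) it suffices to test primes dividing $N$, since any other prime divides no side length. ∎

**Corollary 4.8.**

1. *Let $d\ge3$ and let $\mathcal R$ consist of one bar of length $n_k$ and unit cross-section in each direction $k$. There is a continuous $\mathcal R$-tiling if and only if $\gcd(n_1,\dots,n_d)=1$.*
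2. *Let $d\ge2$ and let $\mathcal R$ consist of cubes. There is a continuous $\mathcal R$-tiling if and only if there are no primes $p,q$ such that every side length is divisible by $p$ or by $q$.*

*Proof.* In (1), a bar in a direction other than $i$ and $j$ verifies (P). In (2), the stated condition is (P), and its case $p=q$ implies (V). ∎

**Remark 4.9.** For $d\ge3$ neither condition implies the other. Dominoes satisfy (P) but not (V), and cubes of sides $2$ and $3$ satisfy (V) but not (P).

Cubes of sides $2$, $3$ and $5$ admit a continuous tiling in every dimension $d\geq 2$. Yet for $d\ge3$ they tile no cube whose side is prime to $30$. Indeed, if $\zeta_m$ denotes a primitive $m$-th root of unity, the function $v\mapsto\zeta_2^{v_1}\zeta_3^{v_2}\zeta_5^{v_3}$ sums to zero over every tile, but not over such a cube. The function $\zeta_2^{v_1}\zeta_2^{v_2}\zeta_3^{v_3}$ proves the corresponding claim about bars in the introduction.
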